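# Exclusive multi-parton cross sections to all orders: a convergent expansion and its optimal accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross section for exactly $N$ hard parton collisions is usually written as an alternating series of inclusive cross sections $\sigma_K$. Calucci and Treleani worked it out up to triple collisions, with two-body correlations. When all correlations are kept, the series can diverge however small the parton density is. We replace it with an explicit expansion which converges at any density, provided that the correlation expansion of each hadron has a non-zero radius of convergence. We also find how accurately the first $n$ inclusive cross sections determine an exclusive one. If $\sigma_K\le Sa^KK!$, the uncertainty is $\exp[-(2+o(1))\ln^2n/(\pi^2a)]$, and the exponent doubles for superpositions of Poissonians. The exact leading exponent is obtained for every growth $(K!)^\theta$ with $0<\theta\le1$, and the expansion comes arbitrarily close to it.

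## 1. Introduction

Multiple parton interactions (MPI) give access to the correlations between the partons of a hadron. Double collisions were measured by CDF [1], and triple collisions have since been reported at the LHC [2]. The factorization formulae describe inclusive cross sections, whereas a measurement which vetoes additional collisions, as CDF did, gives an "exclusive" one [3–5]. To compare the two one must invert the sum rules which connect them.

Calucci and Treleani [4] carried out the inversion up to third order in the number of collisions, neglecting three-body correlations. When only two-body correlations are present, the generating function is known in closed form [6]. Rogers and Strikman [7] wrote the inversion as an infinite alternating series and modelled its higher terms. The later review [8] again relies on the sum rules being saturated by a few terms. To our knowledge there is no treatment which is valid for general correlations and has a controlled error.

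Related questions have been studied in other fields. The optimal error of truncated inclusion–exclusion is known, up to constant or logarithmic factors in the exponent, for a bounded number of events [9]. The inversion of factorial moments by analytic continuation is familiar in quantum optics [10]. The growth of the moments at which uniqueness is lost is classical [11], and the associated weighted approximation problems have a large literature [12]. A sharp exponential rate for recovering Gaussian location mixtures from their moments was found recently [13]. Here the number of collisions is unbounded and its generating function need not be analytic at the expansion point. We have not found the rates derived below in this literature.

In this paper we give an expansion of the exclusive cross sections which holds at all orders and at any density, and we prove that its rate of convergence is optimal. Section 2 contains the general result and the expansion. Section 3 relates the hypotheses to the hadron structure, shows that the two-body closed form is incompatible with positivity, and solves an example. Optimality is proved in the Appendix.

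## 2. Exclusive cross sections

In a given window of phase space, the inclusive cross section for $K$ disconnected collisions is

$$
\sigma_K=\frac1{K!}\int D_A^{(K)}(x_1,b_1;\dots;x_K,b_K)\,D_B^{(K)}(x_1',b_1-\beta;\dots;x_K',b_K-\beta)\,d^2\beta\prod_{i=1}^K\hat\sigma(x_i,x_i')\,dx_i\,dx_i'\,d^2b_i .
\tag{1}
$$

Here $D^{(K)}$ is the $K$-parton density, $\beta$ is the impact parameter and $\hat\sigma$ is the partonic cross section. The exclusive cross sections $\tilde\sigma_N$ satisfy [3,4]

$$
\sigma_K=\sum_{N\ge K}\binom NK\tilde\sigma_N,\qquad \tilde\sigma_N\ge0 .
\tag{2}
$$

We assume Eq. (2) throughout. Its formal inverse is

$$
\tilde\sigma_N=\sum_{K\ge0}(-1)^K\binom{N+K}{N}\sigma_{N+K},
\tag{3}
$$

and the terms up to $\sigma_3$ reproduce Eq. (20) of [4].

We classify the inclusive cross sections by a bound

$$
\sigma_K\le S\,a^K(K!)^\theta,\qquad K\ge1 .
\tag{4}
$$

For $\theta<0$ the series (3) converges. For $\theta>0$ its terms may grow factorially. Section 3.1 shows that any two hadrons with convergent correlation expansions satisfy Eq. (4) with $\theta=1$.

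Let $\mathcal C$ be the set of all non-negative sequences $\tilde\sigma_N$ which obey Eq. (4), for given $S,a,\theta>0$. Let $\mathcal P\subset\mathcal C$ consist of the superpositions of Poissonians,

$$
\tilde\sigma_N=\int e^{-\Omega}\frac{\Omega^N}{N!}\,d\mu(\Omega),\qquad \mu\ge0 .
\tag{5}
$$

This form arises whenever the partons are Poissonian in a randomly fluctuating density. In that case Eq. (2) holds automatically.

Fix $N\ge1$. In either class, let $\Delta_n$ be the supremum of $|\tilde\sigma_N-\tilde\sigma_N'|$ over all pairs which have the same $\sigma_1,\dots,\sigma_n$. No estimate based on these $n$ numbers can guarantee an error below $\Delta_n/2$. Define

$$
\alpha=\frac1{1+\theta},\qquad \gamma=\frac{\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(\alpha+1)},\qquad
\Lambda_n(a)=\begin{cases}\dfrac{4\gamma^{1+\theta}}{(1-\theta)^2}\,\dfrac{n^{1-\theta}}{a},&0<\theta<1,\\[3mm]
\dfrac{4}{\pi^2}\,\dfrac{\ln^2n}{a},&\theta=1 .\end{cases}
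\tag{6}
$$

**Main result.** *For $0<\theta\le1$ and every $a>0$,*

$$
\lim_{n\to\infty}\frac{\ln(1/\Delta_n)}{\Lambda_n(a)}=\begin{cases}1/2&\text{in }\mathcal C,\\ 1&\text{in }\mathcal P.\end{cases}
\tag{7}
$$

*For every $a'>a$, the explicit linear combination of $\sigma_N,\dots,\sigma_n$ in Eq. (16) approximates $\tilde\sigma_N$ with error at most $e^{-(1/2-o(1))\Lambda_n(a')}$, uniformly in $\mathcal C$, and at most $e^{-(1-o(1))\Lambda_n(a')}$, uniformly in $\mathcal P$. For $\theta>1$ there are two members of $\mathcal P$ which have all $\sigma_K$ equal and different $\tilde\sigma_N$.*

The threshold $\theta=1$ is the classical one of the Stieltjes moment problem [11]. What is new is the expansion and the exact rate (7). In the rest of this section $0<\theta\le1$.

### 2.1 An exact representation

Set

$$
p_j=\binom{N+j}{N}\tilde\sigma_{N+j},\qquad s_K=\sum_j\binom jK p_j=\binom{N+K}{N}\sigma_{N+K}.
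\tag{8}
$$

Then $p_0=\tilde\sigma_N$ and $\sum_jp_j=\sigma_N$. For any $a_1>a$, Eq. (4) gives $s_K\le{\rm const}\cdot a_1^K(K!)^\theta$.

With the Laguerre polynomials $L_j(t)=\sum_K\binom jK(-t)^K/K!$ we define

$$
\mathcal B(t)=e^{-t/2}\sum_jp_jL_j(t)=e^{-t/2}\sum_K\frac{s_K(-t)^K}{K!}.
\tag{9}
$$

The second form holds near $t=0$, where the double series converges absolutely. Apart from the factor $e^{-t/2}$, it is the Borel transform of Eq. (3).

The function $\mathcal B$ is controlled by the harmonic oscillator identity [14]

$$
e^{-\xi^2/2}L_j(\xi^2)=\int\psi_j(q)^2\,e^{i\sqrt2\,\xi q}\,dq ,
\tag{10}
$$

where $\psi_j$ is the $j$-th normalized eigenfunction. For real $\xi$ the right side has modulus at most one, so $|\mathcal B(t)|\le\sigma_N$ for $t\ge0$. Since $\int_0^\infty e^{-t}L_j(t)\,dt=\delta_{j0}$, dominated convergence gives

$$
\tilde\sigma_N=\int_0^\infty e^{-t/2}\,\mathcal B(t)\,dt .
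\tag{11}
$$

In the class $\mathcal P$ one can also use $\sum_je^{-\Omega}\Omega^jL_j(t)/j!=J_0(2\sqrt{\Omega t})$. Since $|J_0|\le1$, this gives the stronger bound $|\mathcal B(t)|\le\sigma_Ne^{-t/2}$.

For complex $\xi$ with $y={\rm Im}\,\xi$, the modulus of Eq. (10) is at most its value at $\xi=iy$. Because $p_j\ge0$,

$$
|\mathcal B(\xi^2)|\le e^{y^2/2}\sum_K\frac{s_K\,y^{2K}}{K!}.
$$

The first series in Eq. (9) converges uniformly on every strip on which this bound is finite. Hence $\mathcal B(\xi^2)$ is entire for $\theta<1$, and analytic in $y^2<1/a$ for $\theta=1$.

Fix $a'>a$. There is a constant $M$, the same for the whole class, such that

$$
|\mathcal B(\xi^2)|\le\begin{cases}M\exp\big[(1-\theta)(a'y^2)^{1/(1-\theta)}\big],&\theta<1,\\ M\quad\text{for }y^2\le1/a',&\theta=1 .\end{cases}
\tag{12}
$$

For $\theta=1$ this follows by summing a geometric series. For $\theta<1$, take $a<a_1<a_2<a'$ and $Z=(a_2y^2)^{1/(1-\theta)}$. The $K$-th term of the sum is at most a constant times

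$$
(a_1/a_2)^K\,(Z^K/K!)^{1-\theta}\le(a_1/a_2)^K\,e^{(1-\theta)Z}.
$$

The factor $e^{y^2/2}$ is absorbed in passing from $a_2$ to $a'$, because $1/(1-\theta)>1$.

### 2.2 The convergent expansion

The cross sections $\sigma_N,\dots,\sigma_n$ fix the first $m=n-N+1$ Taylor coefficients of $\mathcal B$. We re-expand $\mathcal B$ in a new variable, following the idea of order-dependent mappings [15] and of conformal Borel summation [16]. The map has to be matched to the growth in Eq. (12). A suitable choice is

$$
F(v)=\sum_{j\ge0}\frac{(1-\alpha)_j}{(1+\alpha)_j}\,v^j,\qquad
t(v)=\frac{4\gamma^{1+\theta}m^{1-\theta}}{a'}\,vF(v)^2,\qquad H(v)=(1-\theta)\,m\,(1-v)F(v),
\tag{13}
$$

where $(c)_j=c(c+1)\cdots(c+j-1)$. The coefficients of $F$ are positive.

For $\theta=1$ one has $F(v)={\rm artanh}\sqrt v/\sqrt v$ and $H=0$. For $\theta<1$ the series converges absolutely on $|v|\le1$, and Gauss's summation formula gives $F(1)=1/(1-\theta)$. Therefore $t(1)=\Lambda_m(a')$ and $H(v)\le m(1-v)$ on $[0,1]$.

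The reason for this choice is the Fourier series

$$
\sum_{j\ge0}\frac{(1-\alpha)_j}{(1+\alpha)_j}\sin(2j+1)\phi=\frac{(\sin\phi)^{2\alpha-1}}{2\gamma},\qquad0<\phi<\pi .
\tag{14}
$$

To check it, note that the right side has only odd harmonics. The integral $\int_0^\pi(\sin\phi)^{2\alpha-1}\sin(2j+1)\phi\,d\phi$ is proportional to $(-1)^j/[\Gamma(\alpha+j+1)\Gamma(\alpha-j)]$, and it equals $\pi\gamma$ at $j=0$.

Write $v=w^2$ and $t=\xi^2$, with

$$
\xi=2\gamma y_0\,wF(w^2),\qquad y_0^2=(m/\gamma)^{1-\theta}/a' .
$$

On the circle $w=e^{i\phi}$ one has $1-w^2=-2iw\sin\phi$. For $\theta<1$, Eq. (14) and the relation $2\alpha-1=\alpha(1-\theta)$ then give

$$
|y|=y_0|\sin\phi|^{2\alpha-1},\qquad {\rm Re}\,H=(1-\theta)\frac m\gamma|\sin\phi|^{2\alpha}=(1-\theta)(a'y^2)^{1/(1-\theta)} .
$$

Thus $|e^H|$ equals the growth factor of Eq. (12) at every point of the circle. By the maximum principle, the function

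$$
\Psi(v)=e^{-H(v)}\,\mathcal B(t(v))=\sum_k\Psi_kv^k
\tag{15}
$$

is bounded by $M$ in the unit disc. The same is true for $\theta=1$, where $\xi(w)$ maps the disc onto the strip $y^2<1/a'$. In both cases $|\Psi_k|\le M$.

Since $t(0)=0$, the coefficient $\Psi_k$ is a linear combination of $s_0,\dots,s_k$. We keep the terms $k<m$, insert them in Eq. (11), and stop the integral at $v=1-\delta$, with $0<\delta<1$. The result is

$$
\boxed{\ \tilde\sigma_N^{[n]}=\sum_{K=0}^{m-1}(-1)^K\,w_{m,K}\binom{N+K}{N}\sigma_{N+K}\ }
\tag{16}
$$

with

$$
w_{m,K}=\frac1{K!}\int_0^{1-\delta}e^{H(v)-t(v)/2}\,\Big[e^{-H(v)-t(v)/2}\,t(v)^K\Big]_m\,t'(v)\,dv .
\tag{17}
$$

Here $[\ \cdot\ ]_m$ is the Taylor polynomial of degree $m-1$ in $v$. Equation (16) is the usual series with each term multiplied by a weight. The weights depend on the hadrons only through $\theta$ and $a'$.

### 2.3 The error

For $0\le v\le1-\delta$, the truncation changes $\mathcal B$ by at most $Mv^me^{H(v)}/\delta$. For $\theta<1$ one has $v^me^H\le(ve^{1-v})^m\le e^{-m\delta^2/2}$. For $\theta=1$ one has $v^m\le e^{-m\delta}$. Call this bound $E$ in either case.

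The remaining part of the integral (11), beyond $t_*=t(1-\delta)$, is estimated with the bounds of Section 2.1 on the real axis. For every $n\ge N$ we obtain

$$
\big|\tilde\sigma_N-\tilde\sigma_N^{[n]}\big|\le\frac{2ME}{\delta}+\begin{cases}2\sigma_N\,e^{-t_*/2}&\text{in }\mathcal C,\\ \sigma_N\,e^{-t_*}&\text{in }\mathcal P .\end{cases}
\tag{18}
$$

For large $m$ we choose $\delta$ as follows.

- If $\theta<1$, take $\delta=m^{-\theta/4}$. Then $\ln(1/E)=m^{1-\theta/2}/2$, and $t_*/t(1)\to1$.
- If $\theta=1$, take $\delta=(\ln m)^3/m$. Then $\ln(1/E)=\ln^3m$, and $t_*=\frac{16}{\pi^2a'}\,{\rm artanh}^2\sqrt{1-\delta}\sim\frac{4\ln^2m}{\pi^2a'}$.

In both cases the first term of Eq. (18) is negligible and $t_*=(1+o(1))\Lambda_n(a')$. This proves the stated accuracy of Eq. (16).

The quantity $\Delta_n$ is at most twice the largest error, and $a'$ may be arbitrarily close to $a$. Hence the lower limit in Eq. (7) is at least $1/2$ in $\mathcal C$ and at least $1$ in $\mathcal P$. The opposite inequalities are proved in the Appendix.

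The same weights give the differential cross sections, when Eq. (2) is read differentially as in [4]. Let $0\le\chi\le1$ be a symmetric function of the variables of $N$ collisions. Replace $p_j$ with the cross section for $N+j$ collisions, weighted by the sum of $\chi$ over all subsets of $N$ of them. The new $p_j$ lie between zero and the old ones. The new $s_K$ are obtained by inserting $\chi$ in Eq. (1) for the first $N$ collisions. The bound (18) for $\mathcal C$ therefore holds uniformly in $\chi$.

## 3. Correlations in the hadron structure

### 3.1 Correlations of arbitrary order

Choose a length $\ell$, and for a symmetric function $G$ of $K$ partons in the window put

$$
\|G\|^2=\int(1+|b_1|/\ell)^6\,|G|^2\prod_idx_i\,d^2b_i .
$$

Assume that $\hat\sigma(x,x')$ is a bounded operator on square-integrable functions in the window, with norm $\|\hat\sigma\|$. In Eq. (1) we use $1+|\beta|/\ell\le(1+|b_1|/\ell)(1+|b_1-\beta|/\ell)$ and apply the Schwarz inequality at fixed $\beta$. Since $\int d^2\beta\,(1+|\beta|/\ell)^{-3}=\pi\ell^2$,

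$$
\sigma_K\le\frac{\pi\ell^2}{K!}\,\|\hat\sigma\|^K\,\|D_A^{(K)}\|\,\|D_B^{(K)}\| .
\tag{19}
$$

If the two norms grow at most like $(K!)^{p_A}$ and $(K!)^{p_B}$, up to exponential factors, then Eq. (4) holds with $\theta=p_A+p_B-1$. Uncorrelated partons give $\theta=-1$.

In general $D^{(K)}$ is a sum, over the partitions of the $K$ partons, of products of correlations $C_k$, with $C_1=D^{(1)}$. Suppose that the correlation expansion converges, in the sense that

$$
c=\sum_{k\ge1}\frac{r^k}{k!}\,\|C_k\|<\infty\qquad\text{for some }r>0 .
\tag{20}
$$

The norm of each product is at most the product of the norms. Hence $\|D^{(K)}\|/K!$ is at most the coefficient of $z^K$ in $\exp\sum_kz^k\|C_k\|/k!$, which is at most $e^cr^{-K}$. Equation (19) becomes

$$
\sigma_K\le\pi\ell^2e^{c_A+c_B}\Big(\frac{\|\hat\sigma\|}{r_Ar_B}\Big)^KK!\,.
\tag{21}
$$

This is Eq. (4) with $\theta=1$. Expansion (16) thus converges for all correlations which satisfy Eq. (20) and are compatible with Eq. (2). There is no restriction on their strength, on their dependence on $x$, or on the parton density.

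### 3.2 Two-body correlations only

One might hope to reach all orders by using the closed form of [4,6], in which $C_k=0$ for $k\ge3$. We show that this conflicts with positivity.

Let $\sigma_K(\beta)$ be the integrand of Eq. (1) at fixed $\beta$, with $\sigma_0(\beta)=1$, and let $C_1$ and $C_2$ have finite norms. Summing the open and closed chains of Eqs. (5)–(7) and (13) of [4] gives, for small $g$,

$$
\sum_K(-g)^K\sigma_K(\beta)=e^{-X(g)},\qquad X(g)=Y(g)+\tfrac12\ln\det(1-g^2\mathcal K),\qquad \mathcal K=C_{2A}\,\hat\sigma\,C_{2B}\,\hat\sigma^T .
\tag{22}
$$

The operator $\mathcal K$ is of trace class. The open chains $Y$ are a finite sum of matrix elements of $(1-g^2\mathcal K)^{-1}$, multiplied by powers of $g$. So $X'$ is meromorphic, and its poles are the zeros of the determinant. They come in pairs $\pm g$, and they exist if ${\rm Tr}\,\mathcal K\ne0$. The derivative $Y'$ has no residues, so each residue of $X'$ is half the order of the zero.

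Suppose that ${\rm Tr}\,\mathcal K\neq0$ and that probabilities $P_N\ge0$ satisfy $\sum_N\binom NKP_N=\sigma_K(\beta)$ for all $K$. Since Eq. (22) converges for small $g$, the series $\Phi(z)=\sum_NP_Nz^N$ has a radius of convergence $z_0>1$. In $|z|<z_0$ it obeys

$$
\Phi'(z)=X'(1-z)\,\Phi(z).
$$

As a function of $z$, $X'(1-z)$ has negative residues. The logarithmic derivative of an analytic function has only positive ones. Hence no pole lies in $|z|<z_0$, and $z_0$ is finite.

By Pringsheim's theorem, a power series with non-negative coefficients is singular at $z=z_0$. This point must therefore be a pole of $X'(1-z)$. The symmetry $g\to-g$ gives another pole at $z=2-z_0$. But $|2-z_0|<z_0$, which is a contradiction.

Thus no probability distribution has the moments (22) at an impact parameter where ${\rm Tr}\,\mathcal K\ne0$. In the Gaussian and exponential models of [4], the integral of ${\rm Tr}\,\mathcal K$ over $\beta$ is a non-zero multiple of the product of the two correlation strengths. These models remain usable as low-order approximations, but a consistent treatment at all orders must go beyond the two-body truncation.

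### 3.3 Gaussian density with a fluctuating normalization

Let the partons of each hadron be Poissonian, with a Gaussian transverse density multiplied by a random factor $W$. The mean number of collisions is $W_AW_B\Omega_0e^{-\beta^2/R^2}$, where $R^2=R_A^2+R_B^2$. Integrating over $\beta$,

$$
\sigma_K=\frac{\pi R^2\,\Omega_0^K}{K\,K!}\langle W_A^K\rangle\langle W_B^K\rangle,\qquad
\tilde\sigma_N=\frac{\pi R^2}{N}\,{\rm Prob}(J\ge N),
\tag{23}
$$

where $J$ is the number of collisions at $\beta=0$.

If $W_A$ and $W_B$ are gamma distributed with unit mean and shape $k$, the parton multiplicities are negative binomial. Then

$$
\sigma_K=\pi R^2\,\frac{[(k)_K]^2}{K\,K!}\,a_0^K,\qquad a_0=\frac{\Omega_0}{k^2}=\frac{2}{(k+1)^2}\,\frac{\sigma_1}{\sigma_{\rm eff}},
\tag{24}
$$

with $\sigma_{\rm eff}=\sigma_1^2/2\sigma_2$. Up to a power of $K$, $\sigma_K$ grows like $a_0^KK!$. The series (3) therefore diverges for every $\sigma_1>0$, while Eq. (16) converges, with $\theta=1$ and any $a'>a_0$.

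In this example Eq. (9) can be summed, and Eq. (11) gives all the exclusive cross sections:

$$
\tilde\sigma_N=\sigma_N\int_0^\infty e^{-t}\,{}_3F_2(N,k+N,k+N;\,1,N+1;\,-a_0t)\,dt .
\tag{25}
$$

For $k=N=1$ the hypergeometric function is $(1+a_0t)^{-2}$. At $\sigma_1=\sigma_{\rm eff}$ the exact value is $\tilde\sigma_1/\sigma_1=2-4e^2E_1(2)\simeq0.555$, with $E_1$ the exponential integral. The third-order formula gives $3/2$, above the largest allowed value of one.

Equation (23) also shows that the limit on the accuracy is reached by actual parton distributions. Take $W_B=1$, and take the two measures $\mu_\pm$ of Appendix A.3, built with $N-1$ in place of $N$. They have equal mass. Rescale them by a small constant independent of $n$, complete them to unit mass with the same atom at zero, and use them as the laws of $W_A\Omega_0$.

The two resulting hadrons obey Eq. (4) and have identical $D_A^{(K)}$ for all $K\le n$. The differences $d_j$ of their probabilities for $J=j$ sum to zero and vanish for $j<N-1$. Their values of $\tilde\sigma_N$ thus differ by $\pi R^2|d_{N-1}|/N$, which is at least $e^{-(1+o(1))\Lambda_n(a)}$. Even complete knowledge of all correlations up to order $n$ does not improve the rate in $\mathcal P$.

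## 4. Concluding remarks

The third-order relations of [4] extend to all orders, to correlations of every order and to any parton density, once the terms of the alternating series are given the weights (17). The resulting expansion covers the differential cross sections and has the error bound (18). Its exponent can be brought arbitrarily close to the best possible one.

Equation (7) also measures how much information the inclusive cross sections contain. At $\theta=1$ the uncertainty falls faster than any power of $n$, but more slowly than any exponential. In the class $\mathcal P$, an accuracy $\epsilon\to0$ requires $\ln n\sim\frac\pi2\sqrt{a\ln(1/\epsilon)}$, and this is also sufficient.

The optimality is asymptotic and refers to the worst case in each class. We do not claim that the weights (17) are the best choice at $n=3$, and we have not considered experimental errors on the $\sigma_K$. Equation (1) omits rescatterings, and the norms of Section 3.1 exclude the short-distance singularities of perturbative splitting. The main result uses only Eqs. (2) and (4), so it applies in any more complete description in which these hold.

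## Appendix

We construct two sets of exclusive cross sections which have the same $\sigma_1,\dots,\sigma_n$ and whose $\tilde\sigma_N$ are far apart. Pairs with matching moments are a standard tool for lower bounds [17]. The potential used in A.2 is that of the equilibrium measure for a power-law weight [18], and the map used in A.3 is suggested by the change of operator ordering in [14]. Below, $C$ denotes constants independent of $n$.

### A.1 A sufficient condition

Let $Q(\omega)=(\omega/a)^\alpha/\alpha$, and note that $\alpha<1$. Maximizing over $\omega\ge0$ gives

$$
\omega^Ke^{-Q(\omega)}\le a^K(K/e)^{K/\alpha}\le a^K(K!)^{1+\theta}.
\tag{A1}
$$

Suppose that a real sequence $d_j$ satisfies

$$
\sum_j|d_j|\,e^{Q(j)}\le C,\qquad\sum_j\binom jKd_j=0\quad(K\le n).
\tag{A2}
$$

Since $\binom jK\le j^K/K!$, the positive and negative parts of $(S/C)\,d_j$ both belong to $\mathcal C$. They have the same $\sigma_1,\dots,\sigma_n$, so $\Delta_n\ge(S/C)|d_N|$.

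The same argument works in $\mathcal P$, where $\sigma_K=\int\Omega^Kd\mu/K!$. There one needs a signed measure $\mu$ with $\int e^Qd|\mu|\le C$ and with vanishing moments up to order $n$.

### A.2 A function with vanishing moments

Let $0<\theta\le1$ and fix $\varepsilon>0$. In this Appendix we set

$$
m=n+2,\qquad \bar a=\frac a{(1+\varepsilon)^2},\qquad L=\bar a\Big(\frac m\gamma\Big)^{1+\theta},\qquad \Lambda=\Lambda_m(\bar a),
$$

and

$$
U(u)=2m\int_0^1{\rm arsinh}\sqrt{\frac u{Lr}}\;d(r^\alpha).
\tag{A3}
$$

The identity

$$
2\,{\rm arsinh}\sqrt{u/l}=\int_0^l\frac{\ln(1+u/\omega)}{\pi\sqrt{\omega(l-\omega)}}\,d\omega
$$

shows that $U(u)=\int\ln(1+u/\omega)\,d\nu(\omega)$, where $\nu$ is a positive measure of mass $m$ on $[0,L]$. Because $m$ is an integer, $e^{-U}$ is analytic outside $[-L,0]$, and it is $O(u^{-m})$ at infinity. By Eq. (A3) it has modulus at most one and continuous values on each side of the cut.

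At $u=-\omega\pm i0$, with $0\le\omega\le L$, only the region $Lr<\omega$ contributes to the real part of $U$. Rescaling $r$ and integrating by parts,

$$
{\rm Re}\,U=2m\Big(\frac\omega L\Big)^\alpha\int_0^1{\rm arcosh}(r^{-1/2})\,d(r^\alpha)=m\Big(\frac\omega L\Big)^\alpha\int_0^1\frac{r^{\alpha-1}\,dr}{\sqrt{1-r}}=\frac m{\alpha\gamma}\Big(\frac\omega L\Big)^\alpha=Q\big((1+\varepsilon)^2\omega\big).
$$

Cauchy's formula therefore gives a real function $\rho$ such that

$$
e^{-U(u)}=\int_0^L\frac{\rho(\omega)\,d\omega}{u+\omega},\qquad|\rho(\omega)|\le e^{-Q((1+\varepsilon)^2\omega)} .
\tag{A4}
$$

The decay at infinity implies $\int\omega^K\rho\,d\omega=0$ for $0\le K\le n$. Hence the entire function

$$
f(\lambda)=\int_0^Le^{-\lambda\omega}\rho(\omega)\,d\omega
$$

has a zero of order at least $n+1$ at the origin. Its Laplace transform is $e^{-U}$. Since $U(0)=0$ and $U'$ is completely monotone, Bernstein's theorem shows that $f$ is a probability density on $\lambda>0$.

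For each fixed $u>0$ we claim that

$$
U(\Lambda u)/\Lambda\to2\sqrt u\qquad(n\to\infty).
\tag{A5}
$$

Put $\eta=\sqrt{\Lambda u/L}$, which tends to zero. For $\theta<1$, dominated convergence gives

$$
U(\Lambda u)\sim2m\eta\int_0^1r^{-1/2}d(r^\alpha)=\frac{4m\eta}{1-\theta}=2\Lambda\sqrt u .
$$

For $\theta=1$ the integral is elementary:

$$
U(\Lambda u)=2m\big[{\rm arsinh}\,\eta+\eta\,{\rm arsinh}(1/\eta)\big]\sim2m\eta\ln m=2\Lambda\sqrt u .
$$

Now fix $0<h<\lambda_0$ and put $u_0=\lambda_0^{-2}$. Consider the probability density $f(\lambda)\,e^{U(\Lambda u_0)-\Lambda u_0\lambda}$. By Markov's inequality and Eq. (A5), its mass on $\lambda>\lambda_0+h$ is at most

$$
\exp\Big\{\Lambda\big[2\sqrt{u_0}-2\sqrt{u_0-s}-s(\lambda_0+h)+o(1)\big]\Big\},\qquad 0<s<u_0 .
$$

The derivative of $2\sqrt u$ at $u_0$ is $\lambda_0$, so this tends to zero for small fixed $s$. The mass on $\lambda<\lambda_0-h$ tends to zero in the same way. For large $n$ it follows that

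$$
\int_{\lambda_0-h}^{\lambda_0+h}f\,d\lambda\ge\tfrac12\,e^{\Lambda u_0(\lambda_0-h)-U(\Lambda u_0)}=\exp\Big\{-\Lambda\Big[\frac1{\lambda_0}+\frac h{\lambda_0^2}+o(1)\Big]\Big\}.
$$

Given $\lambda_1>0$, take $\lambda_0=\lambda_1-h$ with $h$ arbitrarily small. This yields

$$
\max_{0\le\lambda\le\lambda_1}f(\lambda)\ge e^{-\Lambda(1/\lambda_1+o(1))} .
\tag{A6}
$$

### A.3 The two sets of cross sections

Fix $0\le\kappa<1$, and let $\lambda$ be a point where the maximum in Eq. (A6) is attained for $\lambda_1=1+\kappa$. Define $d_j$ by

$$
\sum_jd_jz^j=(e^z-1)^N\,f\Big(\lambda\,\frac{1-z}{1+\kappa z}\Big).
\tag{A7}
$$

The construction also makes sense for $N=0$. One has $d_j=0$ for $j<N$, and $d_N=f(\lambda)$. The right side is analytic for $|z|<1/\kappa$ and vanishes to order at least $n+1$ at $z=1$. This is the second condition in Eq. (A2).

To verify the first condition, write $d_j=\int k_j(\omega)\rho(\omega)\,d\omega$, where $k_j(\omega)$ is the coefficient of $z^j$ in

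$$
(e^z-1)^N\exp\Big[-\omega\lambda\,\frac{1-z}{1+\kappa z}\Big].
$$

For $1\le r<1/\kappa$, the map $(1-z)/(1+\kappa z)$ sends the circle $|z|=r$ to a circle symmetric about the real axis. Its leftmost point is $(1-r)/(1+\kappa r)$. Since $\lambda\le1+\kappa$, Cauchy's estimate gives

$$
|k_j(\omega)|\le e^{Nr}\,r^{-j}\,e^{\omega(r-1)} .
$$

For $j\le(1+\varepsilon)\omega$ we take $r=1$. For larger $j$ we take a fixed $r>1$, so close to one that $c_0=\ln r-(r-1)/(1+\varepsilon)$ is positive. Then $|k_j|\le Ce^{-c_0j}$. The sum $\sum_je^{Q(j)-c_0j}$ converges because $\alpha<1$, and so

$$
\sum_j|k_j(\omega)|\,e^{Q(j)}\le C(1+\omega)\,e^{Q((1+\varepsilon)\omega)} .
$$

By Eq. (A4), the integral of this bound against $|\rho|$ is bounded independently of $n$. Thus Eq. (A2) holds, and in $\mathcal C$

$$
\limsup_{n\to\infty}\frac{\ln(1/\Delta_n)}{\Lambda_n(a)}\le\frac{(1+\varepsilon)^2}{1+\kappa}.
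\tag{A8}
$$

Letting $\varepsilon\to0$ and $\kappa\to1$ proves the first line of Eq. (7).

For $\kappa=0$, expand

$$
(e^z-1)^N=\sum_{i=0}^N\binom Ni(-1)^{N-i}\,e^i\,e^{-i(1-z)} .
$$

Equation (A7) then takes the form $\int e^{-\Omega(1-z)}d\mu(\Omega)$. The signed measure $\mu$ is a fixed linear combination of the images of $\rho\,d\omega$ under $\Omega=\lambda\omega+i$, for $i=0,\dots,N$.

The moments of $\mu$ vanish up to order $n$. Moreover $Q(\lambda\omega+i)\le Q(\omega)+Q(N)$, so $\int e^Qd|\mu|\le C$. After rescaling by $S/C$, the positive and negative parts $\mu_\pm$ define two members of $\mathcal P$ with the same $\sigma_1,\dots,\sigma_n$. Equation (A8) with $\kappa=0$ therefore holds in $\mathcal P$, and letting $\varepsilon\to0$ proves the second line of Eq. (7).

### A.4 The case $\theta>1$

Now $\alpha<1/2$, and we can use Stieltjes' function [11]

$$
\rho(\omega)={\rm Im}\,\exp\big(-c_1e^{-i\pi\alpha}\omega^\alpha\big),\qquad\omega>0 .
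$$

For $c_1$ large enough, $|\rho(\omega)|\le e^{-Q(2\omega)}$. All its moments vanish, because

$$
\int_0^\infty\omega^K\exp\big(-c_1e^{-i\pi\alpha}\omega^\alpha\big)\,d\omega=\frac{(-1)^{K+1}}{\alpha}\,c_1^{-(K+1)/\alpha}\,\Gamma\Big(\frac{K+1}\alpha\Big)
$$

is real. Its Laplace transform $f$ is analytic for ${\rm Re}\,\lambda>0$ and is not identically zero, so $f(\lambda)\ne0$ for some $\lambda\in(0,1]$. The construction of A.3 with $\kappa=0$ then gives two members of $\mathcal P$ with all inclusive cross sections equal and with different $\tilde\sigma_N$. This completes the proof of the main result.
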